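\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\proj}{proj}

\title{A short construction of slowly converging Yamabe flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carlotto, Chodosh and Rubinstein proved that a constant scalar curvature metric satisfying the Adams--Simon positivity condition of order $p$ is the limit of a Yamabe flow whose rate of convergence is exactly $t^{-1/(p-2)}$. We give a short proof of their theorem. We surround a curve tangent to the kernel of the linearized operator by a thin horn, and check the sign of one derivative on each of its three walls. Brouwer's no-retraction theorem then gives a solution that never leaves the horn, and the rate is read off from a scalar differential equation.
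\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n\geq 3$, and write $N=\frac{2n}{n-2}$. A family of metrics on $M$ is a (volume-normalized) Yamabe flow if
\begin{equation}\label{eq:YF}
\frac{\partial g}{\partial t}=-(R_g-r_g)g,
\end{equation}
where $r_g$ denotes the mean value of the scalar curvature $R_g$. Hamilton proposed this equation as a way of deforming a metric conformally to one of constant scalar curvature. Its convergence was established, in increasing generality, by Chow \cite{Chow}, Ye \cite{Ye}, Schwetlick--Struwe \cite{SS} and Brendle \cite{B1,B2}.

Carlotto, Chodosh and Rubinstein \cite{CCR} discovered that the convergence need not be exponential. They carried over to \eqref{eq:YF} a construction of Adams and Simon \cite{AS} for minimal surfaces and harmonic maps, and obtained flows converging at an exact polynomial rate. They also verified their hypothesis on explicit examples in every dimension $n\geq3$. Our purpose is to give a simpler proof of their existence theorem.

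\subsection{Main results}
The following is \cite[Theorem 2]{CCR}, together with the asymptotic profile found in its proof. The polynomial $F_p$ and the condition $AS_p$ are recalled in Definition \ref{defi:AS}. As in \cite{CCR}, the limit is scaled to have unit volume.

\begin{theo}\label{theo:slow}
Let $g_\infty$ be a non-integrable critical point of the Yamabe functional whose order of integrability is $p\geq3$, and suppose that $AS_p$ holds. Then there is a smooth Yamabe flow $g(t)=u(t)^{N-2}g_\infty$, $t\in[0,\infty)$, which tends to $g_\infty$ in $C^\infty$ and satisfies, for $\alpha\in(0,1)$ and some $C>0$,
\begin{equation*}
C^{-1}(1+t)^{-\frac1{p-2}}\leq\Vert g(t)-g_\infty\Vert_{C^{2,\alpha}(M,g_\infty)}\leq C(1+t)^{-\frac1{p-2}}\qquad\text{for all }t\geq0.
\end{equation*}
Given any maximum point $v$ of $F_p$ on the unit sphere, the flow can be chosen so that
\begin{equation*}
\lim_{t\to\infty}t^{\frac1{p-2}}\,(u(t)-1)=\left(\frac{2(N-2)}{p(p-2)F_p(v)}\right)^{\frac1{p-2}}v\qquad\text{in }C^{2,\alpha}(M,g_\infty).
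\end{equation*}
\end{theo}

The proof in \cite{CCR} linearizes around an approximate solution. It solves a system of ODEs and a parabolic equation in two different time-weighted H\"older spaces, with a weight chosen to avoid resonances, and proves Lipschitz estimates for all error terms in order to run a contraction argument. Recently Carducci and Tortone \cite{CT} found the sharp condition for slow solutions to exist. It is weaker than $AS_p$, and we do not recover their result. They combine a contraction in weighted H\"older spaces, Schauder's fixed point theorem and a limit of solutions on finite time intervals. That construction gives the lower bound in Theorem \ref{theo:slow}, but does not determine the exponent of decay.

Our proof involves no space of time-dependent functions, no linear solvability theory and no estimate for differences of error terms. Each estimate is made at a single instant, and the topological argument takes place in a finite-dimensional ball. Besides the implicit function theorem and Brouwer's theorem, we use only standard local theory for scalar elliptic and parabolic equations.

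The topological principle is Wa\.zewski's \cite{W}. Its use with shrinking neighborhoods is well established in the study of blow-up \cite{BK,MZ} and of singularities of geometric flows \cite{AIK,LZ}. Our splitting of the conformal factor is that of \cite{AS,CCR}, and Proposition \ref{prop:project} is a simple relative of the reductions in \cite{CCR} and in the work of Choi and Hung \cite{CH1,CH2} on the asymptotics of a given slow solution. Ghisi, Gobbino and Haraux \cite{GGH} obtained slow solutions of semilinear equations without unstable modes by keeping the component transverse to the kernel below a power of the norm of the solution. What we contribute is the choice of the region \eqref{eq:horn}, and the observation that the maximality of $v$ makes its wall inside the kernel an exit wall, however degenerate the maximum may be.

Theorem \ref{theo:slow} is complemented in \cite{CCR} by the following upper bounds. They play no role in its proof. For completeness we derive them in the appendix by Simon's method \cite{Simon}, as in \cite{CCR}, and claim no novelty there.

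\begin{theo}[{\cite[Theorem 1]{CCR}}]\label{theo:upper}
If a Yamabe flow $g(t)$ tends to $g_\infty$ in $C^{2,\alpha}$, then $\Vert g(t)-g_\infty\Vert_{C^{2,\alpha}}$ is $O((1+t)^{-\delta})$, and is $O(e^{-\delta t})$ when $g_\infty$ is integrable. Here $\delta>0$ depends only on $g_\infty$.
\end{theo}

\subsection{Outline of the proof of Theorem \ref{theo:slow}}
We replace $r_g$ in \eqref{eq:YF} by the constant $R_{g_\infty}$. This makes the equation local, and is undone by a rescaling at the end. The conformal factor is written as $\Psi(sv+z)+y_\up+y_\dn$. Here $\Psi$ is the Lyapunov--Schmidt map, $z$ lies in the kernel and is orthogonal to $v$, and $y_\up,y_\dn$ are the unstable and stable parts of the remainder.

\smallskip\noindent{\it Step 1.}
In the horn where $|z|\leq s^{3/2}$ and $\Vert y_\up\Vert,\Vert y_\dn\Vert\leq s^{p-1}$, we show that $s'=-\mu s^{p-1}+O(s^p)$ with $\mu>0$ (Proposition \ref{prop:project}). So any solution that stays in the horn has the required rate.

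\smallskip\noindent{\it Step 2.}
Solutions cross the $y_\dn$-wall inward and the $y_\up$-wall outward, because of the spectral gap. They also cross the $z$-wall outward: since $v$ is a maximum point, $|z|$ cannot shrink faster than $s$ to leading order, whereas the wall shrinks like $s^{3/2}$ (Lemma \ref{lemm:walls}).

\smallskip\noindent{\it Step 3.}
The variables $(z,y_\up)$ range over a finite-dimensional ball. If every solution starting in this ball left the horn, the exit point would define a retraction of the ball onto its boundary (Proposition \ref{prop:trapped}).

\subsection{Structure of the article}
In Section \ref{sec:prelim} we set up the notation and carry out the Lyapunov--Schmidt reduction. Section \ref{sec:slow} contains the three steps above and the proof of Theorem \ref{theo:slow}. Appendix \ref{app:upper} treats Theorem \ref{theo:upper}.

\section{Definitions and preliminaries}\label{sec:prelim}

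Fix a metric $g_\infty$ of unit volume and constant scalar curvature $R$. The Laplacian $\Delta\leq0$, integrals and the $L^2$ product $\langle\cdot,\cdot\rangle$ refer to $g_\infty$. On the Sobolev space $H^j$ we use
\begin{equation*}
\langle f,h\rangle_j=\langle(1-\Delta)^jf,h\rangle,\qquad \Vert f\Vert_j^2=\langle f,f\rangle_j .
\end{equation*}
Spectral projections of $\Delta$ are then orthogonal in every $H^j$, and $|\langle f,h\rangle_j|\leq\Vert f\Vert_{j-i}\Vert h\Vert_{j+i}$. We fix an integer $k>\frac n2+3$. Thus $H^k\subset C^3$, and for $j\geq k-2$ the space $H^j$ is an algebra in which the powers $u\mapsto u^\beta$ are analytic near $1$.

For $u>0$, the metric $u^{N-2}g_\infty$ has volume $\int u^N$ and scalar curvature $R_u=u^{1-N}(Ru-(N+2)\Delta u)$. The \emph{Yamabe functional} $\cY$ and the operator $G$ are given by
\begin{equation*}
\cY(u)=\frac{\int (N+2)|\nabla u|^2+Ru^2}{(\int u^N)^{2/N}},\qquad G(u)=-(N+2)\Delta u+Ru-\cY(u)u^{N-1}=(R_u-\cY(u))u^{N-1}.
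\end{equation*}
Direct computation shows that
\begin{equation}\label{eq:DY}
D\cY(u)[h]=2\langle G(u),h\rangle\quad\text{and}\quad\langle G(u),u\rangle=0\qquad\text{whenever }\textstyle\int u^N=1.
\end{equation}
Since $G(1)=0$, $D\cY(1)=0$ and $N+2=(n-1)(N-2)$, we have
\begin{equation*}
DG(1)=-(N-2)\cL,\qquad\text{where }\cL=(n-1)\Delta+R.
\end{equation*}
The tangent space at $1$ to the unit volume constraint consists of the functions of mean zero. Let $\Lambda_0$ be the kernel of $\cL$ in this space. It is finite dimensional, and we write $|\cdot|$ for its $L^2$ norm.

\begin{lemm}[Lyapunov--Schmidt reduction]\label{lemm:LS}
For each small $x\in\Lambda_0$ there is a unique small $\Phi(x)\in H^{k+1}\cap\Lambda_0^\perp$ such that $\Psi(x)=1+x+\Phi(x)$ satisfies
\begin{equation}\label{eq:LS}
\textstyle\int\Psi(x)^N=1,\qquad G(\Psi(x))\in\Lambda_0\oplus\RR.
\end{equation}
The map $\Phi$ is analytic into $H^{k+1}$ and continuous into $C^\infty$, with $\Phi(0)=0$ and $D\Phi(0)=0$. The function $F=\cY\circ\Psi$ is analytic, and in any norm on $\Lambda_0\oplus\RR$,
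\begin{equation}\label{eq:gradF}
2G(\Psi(x))=\nabla F(x)+O(|x|\,|\nabla F(x)|).
\end{equation}
\end{lemm}

\begin{proof}
Let $W=(\Lambda_0\oplus\RR)^\perp$. The analytic map
\begin{equation*}
(x,\phi)\longmapsto\Big(\proj_WG(1+x+\phi),\ \textstyle\int(1+x+\phi)^N-1\Big)\in(H^{k-1}\cap W)\times\RR
\end{equation*}
is defined near the origin of $\Lambda_0\times(H^{k+1}\cap\Lambda_0^\perp)$ and vanishes there. Its derivative at the origin is $(x,\phi)\mapsto(-(N-2)\cL\proj_W\phi,\ N\int\phi)$, which is zero in $x$ and an isomorphism in $\phi$. The implicit function theorem gives $\Phi$. Elliptic bootstrapping in \eqref{eq:LS} gives continuity into $C^\infty$.

Write $G(\Psi(x))=\xi+\lambda$ with $\xi\in\Lambda_0$ and $\lambda\in\RR$. The second identity in \eqref{eq:DY} reads $\langle\xi,x\rangle+\lambda\int\Psi(x)=0$, so $\lambda=O(|x||\xi|)$. The first gives $DF(x)[h]=2\langle\xi,h\rangle+2\lambda\int D\Phi(x)[h]$ for $h\in\Lambda_0$. Hence $\nabla F(x)=2\xi+O(|x||\xi|)$, and \eqref{eq:gradF} follows.
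\end{proof}

This is the reduction on the unit volume conformal class used in \cite[\S2]{CCR}.\footnote{The volume constraint takes the place of the constant component of the equation, which is why constants are allowed in \eqref{eq:LS}. One cannot impose both: $\lambda\equiv0$ would give $\langle\nabla F(x),x\rangle\equiv0$ and force $F$ to be constant.}

\begin{defi}\label{defi:AS}
The metric $g_\infty$ is \emph{integrable} if $F$ is constant near $0$. (By \cite[Lemma 1]{AS}, this is the same as asking every element of $\Lambda_0$ to be tangent to a curve of critical points.) Otherwise
\begin{equation*}
F(x)=R+F_p(x)+O(|x|^{p+1})
\end{equation*}
for a nonzero homogeneous polynomial $F_p$, whose degree $p$ is the \emph{order of integrability}. The \emph{Adams--Simon positivity condition} $AS_p$ holds if the maximum of $F_p$ on $\{|x|=1\}$ is positive.
\end{defi}

We shall work with the auxiliary flow $\partial_\tau\hat g=-(R_{\hat g}-R)\hat g$, which differs from \eqref{eq:YF} by the usual change of scale and time. For $\hat g=u^{N-2}g_\infty$ it reads
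\begin{equation}\label{eq:aux}
\frac{\partial u}{\partial\tau}=X(u):=-\frac{(R_u-R)u}{N-2}=a(u)\Delta u+b(u),
\end{equation}
where $a(u)=(n-1)u^{2-N}$ and $b(u)=\frac{R}{N-2}(u-u^{3-N})$. Note that $\cL=a(1)\Delta+\frac{db}{du}(1)$. We need two standard facts about the quasilinear parabolic equation \eqref{eq:aux}.
\begin{enumerate}[(P1)]
\item Smooth positive initial data determine a unique maximal smooth positive solution. If it exists on $[0,T]$, then so do the solutions with $C^\infty$-close data, and on $[0,T]$ they depend continuously on the data in $C^\infty$. (This is the short-time theorem \cite[Theorem 1.1]{MM}, applied finitely many times.)
\item If $u\geq\frac12$ and $\Vert u(\tau)\Vert_{C^2}$ is bounded on $[0,T)$, where $T\leq\infty$, then all derivatives of $u$ are bounded there, and $u$ extends past $T$ if $T<\infty$. (By the equation, $u$ is Lipschitz in space and time, so the Schauder estimates \cite[Chapter IV]{L} can be iterated.)
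\end{enumerate}

\section{Slowly converging Yamabe flows}\label{sec:slow}

In this section $g_\infty$ is as in Theorem \ref{theo:slow}. Then $\Lambda_0\neq0$, so $R>0$ and $\Lambda_0$ is the whole kernel of $\cL$. We split $L^2=\Lambda_\up\oplus\Lambda_0\oplus\Lambda_\dn$ according to whether the eigenvalues of $\cL$ are positive, zero or negative. The space $\Lambda_\up$ is finite dimensional and contains the constants. Expanding in eigenfunctions of $\Delta$, we find $\kappa>0$ such that
\begin{equation}\label{eq:gap}
\langle\cL f,f\rangle_k\geq\kappa\Vert f\Vert_{k+1}^2\ \text{ on }\Lambda_\up,\qquad\langle\cL f,f\rangle_k\leq-\kappa\Vert f\Vert_{k+1}^2\ \text{ on }\Lambda_\dn.
\end{equation}

Let $v$ maximize $F_p$ on the unit sphere of $\Lambda_0$, and let $Z$ be the orthogonal complement of $v$ in $\Lambda_0$. Put
\begin{equation*}
P=\frac{F_p}{2(N-2)},\qquad\mu=pP(v)>0,\qquad A=D^2P(v).
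\end{equation*}
For $z\in Z$ we have $P(v+z)\leq P(v)(1+|z|^2)^{p/2}$, with equality at $z=0$. Comparing terms of first and second order, and using Euler's identity, we obtain
\begin{equation}\label{eq:max}
\nabla P(v)=\mu v,\qquad\langle Az,z\rangle\leq\mu|z|^2\quad\text{for }z\in Z.
\end{equation}
Euler's identity also gives $Av=(p-1)\mu v$, so the symmetric operator $A$ preserves $Z$.

\subsection{The projected equations}
For $u$ near $1$, define
\begin{equation*}
x=\proj_{\Lambda_0}u=sv+z,\qquad y=u-\Psi(x)=y_\up+y_\dn,
\end{equation*}
with $s\in\RR$, $z\in Z$, $y_\up\in\Lambda_\up$ and $y_\dn\in\Lambda_\dn$. For small $\epsilon>0$, the \emph{horn} $\cH$ is the set of smooth functions $u$ for which
\begin{equation}\label{eq:horn}
0<s\leq\epsilon,\qquad|z|\leq s^{3/2},\qquad\Vert y_\up\Vert_k\leq s^{p-1},\qquad\Vert y_\dn\Vert_k\leq s^{p-1}.
\end{equation}
Since $p\geq3$ and $\Phi(x)=O(|x|^2)$, every $u\in\cH$ satisfies
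\begin{equation}\label{eq:close}
\Vert u-1-sv\Vert_k\leq Cs^{3/2}.
\end{equation}
In particular $u\geq\frac12$ and $u$ is bounded in $C^3$. Until $\epsilon$ is fixed, all constants depend only on $g_\infty$, $v$ and $k$. A prime denotes $d/d\tau$.

\begin{prop}\label{prop:project}
At any time at which a solution of \eqref{eq:aux} lies in $\cH$,
\begin{equation*}
s'=-\mu s^{p-1}+O(s^p),\qquad z'=-s^{p-2}Az+O(s^p),\qquad y'=\cL y+E,
\end{equation*}
where
\begin{equation}\label{eq:E}
\Vert E\Vert_{k-2}\leq Cs^p,\qquad\Vert E\Vert_{k-1}\leq C\big(s^p+s\Vert y\Vert_{k+1}\big).
\end{equation}
\end{prop}

\begin{proof}
Write $\Psi=\Psi(x)$, so that $\Vert\Psi-1\Vert_{k+1}\leq Cs$. By the definitions of $X$ and $G$, and by \eqref{eq:gradF},
\begin{equation*}
X(\Psi)=-\frac{\Psi^{2-N}G(\Psi)+(F(x)-R)\Psi}{N-2}=-\nabla P(x)+O(s^p)\qquad\text{in }H^{k-1}.
\end{equation*}
Next,
\begin{equation*}
X(u)-X(\Psi)-\cL y=\big(a(u)-a(1)\big)\Delta y+\big(a(u)-a(\Psi)\big)\Delta\Psi+y\int_0^1\Big(\frac{db}{du}(\Psi+\sigma y)-\frac{db}{du}(1)\Big)d\sigma.
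\end{equation*}
Let $j=k-2$ or $k-1$. In the algebra $H^j$, each of the three terms is the product of a factor of norm $O(s)$ and a factor of norm $O(\Vert y\Vert_{j+2})$. Since $\Vert y\Vert_k\leq2s^{p-1}$, we conclude that
\begin{equation*}
x'+D\Phi(x)[x']+y'=u'=-\nabla P(x)+\cL y+E_0,
\end{equation*}
where $E_0$ satisfies \eqref{eq:E}.

Projection onto $\Lambda_0$ gives $x'=-\nabla P(x)+O(s^p)$. By homogeneity and \eqref{eq:max},
\begin{equation*}
\nabla P(sv+z)=\mu s^{p-1}v+s^{p-2}Az+O(s^{p-3}|z|^2),
\end{equation*}
and $|z|^2\leq s^3$, so the equations for $s$ and $z$ follow. Projection onto $\Lambda_0^\perp$ gives the equation for $y$, with $E=\proj_{\Lambda_0^\perp}E_0-D\Phi(x)[x']$. The last term is $O(s\cdot s^{p-1})$ in $H^{k+1}$, because $D\Phi(0)=0$.
\end{proof}

\subsection{The flow on the walls of the horn}

\begin{lemm}\label{lemm:walls}
If $\epsilon$ is small enough, then at any time at which a solution of \eqref{eq:aux} lies in $\cH$ we have
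\begin{equation}\label{eq:s}
-2\mu s^{p-1}\leq s'\leq-\tfrac12\mu s^{p-1},
\end{equation}
and moreover:
\begin{enumerate}[\rm(i)]
\item if $|z|=s^{3/2}$, then $(|z|^2-s^3)'>0$;
\item if $\Vert y_\up\Vert_k=s^{p-1}$, then $(\Vert y_\up\Vert_k^2-s^{2p-2})'>0$;
\item if $\Vert y_\dn\Vert_k=s^{p-1}$, then $(\Vert y_\dn\Vert_k^2-s^{2p-2})'<0$.
\end{enumerate}
\end{lemm}

\begin{proof}
The bounds \eqref{eq:s} are immediate from Proposition \ref{prop:project}. In case (i), that proposition and \eqref{eq:max} give
\begin{equation*}
(|z|^2-s^3)'=-2s^{p-2}\langle Az,z\rangle+3\mu s^{p+1}+O(s^{p+3/2})\geq\mu s^{p+1}-Cs^{p+3/2}>0.
\end{equation*}
In case (ii) we use \eqref{eq:gap}, \eqref{eq:E}, the inequality $s'<0$ and the equivalence of norms on $\Lambda_\up$:
\begin{equation*}
(\Vert y_\up\Vert_k^2-s^{2p-2})'\geq2\kappa\Vert y_\up\Vert_{k+1}^2-2\Vert E\Vert_{k-2}\Vert y_\up\Vert_{k+2}\geq2\kappa s^{2p-2}-Cs^{2p-1}>0.
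\end{equation*}
In case (iii), put $m=\Vert y_\dn\Vert_{k+1}\geq s^{p-1}$. Then $\Vert y_\up\Vert_{k+1}\leq Cs^{p-1}\leq Cm$, so $\Vert E\Vert_{k-1}\leq Csm$ by \eqref{eq:E}. Also $|(s^{2p-2})'|\leq Cs^{p-2}s^{2p-2}\leq Csm^2$. Therefore
\begin{equation*}
(\Vert y_\dn\Vert_k^2-s^{2p-2})'\leq-2\kappa m^2+2\Vert E\Vert_{k-1}m+Csm^2\leq(-2\kappa+Cs)m^2<0.\qedhere
\end{equation*}
\end{proof}

\subsection{Shooting for a slow solution}

\begin{prop}\label{prop:trapped}
For $\epsilon$ as in Lemma \ref{lemm:walls}, some solution of \eqref{eq:aux} exists and lies in $\cH$ for all $\tau\geq0$.
\end{prop}

\begin{proof}
Give the finite-dimensional space $Z\times\Lambda_\up$ the norm $\Vert(\zeta,\eta)\Vert=\max\{|\zeta|,\Vert\eta\Vert_k\}$, and let $B$ be its closed unit ball. Along a solution with $s>0$, set
\begin{equation*}
q=\big(s^{-3/2}z,\ s^{1-p}y_\up\big)\in Z\times\Lambda_\up.
\end{equation*}
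Suppose that the solution lies in $\cH$ at time $\tau_0$. Lemma \ref{lemm:walls} leaves two possibilities.
\begin{enumerate}[(a)]
\item If $\Vert q(\tau_0)\Vert<1$, the solution remains in $\cH$ for a short time after $\tau_0$, by \eqref{eq:s} and (iii).
\item If $\Vert q(\tau_0)\Vert=1$, then $\Vert q(\tau)\Vert>1$ for all $\tau>\tau_0$ close to $\tau_0$, by (i) or (ii).
\end{enumerate}

For $d=(\zeta,\eta)\in B$, consider the solution with initial value
\begin{equation*}
\Psi(\epsilon v+\epsilon^{3/2}\zeta)+\epsilon^{p-1}\eta\in\cH.
\end{equation*}
This value depends continuously on $d$ in $C^\infty$. Write $q_d$ for the corresponding curve $q$, so that $q_d(0)=d$. Let $T(d)$ be the supremum of those $T\geq 0$ for which the solution exists and lies in $\cH$ on $[0,T]$. We assume that $T(d)<\infty$ for all $d\in B$, and seek a contradiction.

By \eqref{eq:close} and (P2), the solution exists beyond $T(d)$. By \eqref{eq:s}, $s$ cannot reach zero in finite time, so the solution is still in $\cH$ at time $T(d)$. Hence (a) and (b) show that
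\begin{equation*}
\Vert q_d\Vert<1\ \text{ on }[0,T(d)),\qquad\Vert q_d(T(d))\Vert=1,\qquad\Vert q_d\Vert>1\ \text{ just after }T(d).
\end{equation*}
This implies that $T$ is continuous. Indeed, for any small $\sigma>0$ the curve $q_d$ is defined on $[0,T(d)+\sigma]$, with $\Vert q_d\Vert>1$ at time $T(d)+\sigma$ and $\Vert q_d\Vert<1$ on the compact (possibly empty) interval $[0,T(d)-\sigma]$. By (P1), $q_{\tilde d}$ satisfies the same inequalities at the same times when $\tilde d$ is near $d$, and so $|T(\tilde d)-T(d)|\leq\sigma$.

Thus $d\mapsto q_d(T(d))$ is a continuous map $B\to\partial B$. For $d\in\partial B$ we have $T(d)=0$ by (b), so the map is the identity on $\partial B$. By Brouwer's theorem, there is no such retraction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:slow}]
Let $\hat u(\tau)$ be the solution given by Proposition \ref{prop:trapped}. Integrating \eqref{eq:s} shows that $s$ is bounded above and below by positive multiples of $(1+\tau)^{-\frac1{p-2}}$. In particular $s\to0$. Since $(s^{2-p})'=(p-2)\mu+O(s)$ by Proposition \ref{prop:project}, it follows that
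\begin{equation}\label{eq:rate}
\tau^{\frac1{p-2}}s(\tau)\longrightarrow\big((p-2)\mu\big)^{-\frac1{p-2}}=\left(\frac{2(N-2)}{p(p-2)F_p(v)}\right)^{\frac1{p-2}}.
\end{equation}
By \eqref{eq:close}, (P2) and interpolation, $\hat u\to1$ in $C^\infty$.

It remains to restore the normalization. The volume $V$ of $\hat g=\hat u^{N-2}g_\infty$ is $1+O(s^2)$, because $\int\Psi(x)^N=1$ and $\Vert y\Vert_k\leq2s^{p-1}$. It satisfies $V'=-\frac n2(r_{\hat g}-R)V$. Set
\begin{equation*}
g=V^{-2/n}\hat g,\qquad t=\int_0^\tau V(\sigma)^{-2/n}\,d\sigma.
\end{equation*}
Then $g'=-(R_{\hat g}-r_{\hat g})g=-V^{-2/n}(R_g-r_g)g$. So $g$ solves \eqref{eq:YF} as a function of $t$, and $t/\tau\to1$ as $\tau\to\infty$. Its conformal factor $u=V^{-1/N}\hat u$ tends to $1$ in $C^\infty$, and \eqref{eq:close} gives
\begin{equation*}
u-1=sv+O(s^{3/2}),\qquad g-g_\infty=(N-2)\,sv\,g_\infty+O(s^{3/2})\qquad\text{in }C^3,
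\end{equation*}
with constants independent of $\epsilon$. If $\epsilon$ was chosen small enough, $\Vert g-g_\infty\Vert_{C^{2,\alpha}}$ is therefore comparable to $s$ at all times, which proves the two-sided bound. The limit in the theorem follows from \eqref{eq:rate}.
\end{proof}

\appendix

\section{Upper bounds for the rate of convergence}\label{app:upper}

Here $g_\infty$ is any unit volume metric of constant scalar curvature. \L ojasiewicz's inequality \cite{Loj} for the analytic function $F$ gives $\theta\in(0,\frac12]$ such that $|F(x)-R|^{1-\theta}\leq C|\nabla F(x)|$ near $0$. If $g_\infty$ is integrable, we take $\theta=\frac12$.

\begin{proof}[Proof of Theorem \ref{theo:upper}]
Let $u$ be close to $1$ in $H^k$, with $\int u^N=1$. Write $u=\Psi(x)+y$ with $x=\proj_{\Lambda_0}u$, and let $o(1)$ denote quantities that tend to zero with $\Vert u-1\Vert_k$. Near $1$, the Hessian of $\cY$ is uniformly bounded as a quadratic form on $H^1$. Taylor's theorem and \eqref{eq:DY} thus give
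\begin{equation*}
|\cY(u)-F(x)|\leq2\Vert G(\Psi(x))\Vert_0\Vert y\Vert_0+C\Vert y\Vert_1^2=o(1)\Vert y\Vert_1.
\end{equation*}
From the formula for $G$, and from $\int u^N=\int\Psi(x)^N$, we then obtain
\begin{equation*}
\Vert G(u)-G(\Psi(x))+(N-2)\cL y\Vert_0=o(1)\Vert y\Vert_1,\qquad\textstyle\int y=o(1)\Vert y\Vert_0.
\end{equation*}
Now $y\perp\Lambda_0$, and $G(\Psi(x))$ has no component in $W=(\Lambda_0\oplus\RR)^\perp$, on which $\cL$ is invertible. Projecting onto $W$ yields $\Vert y\Vert_2\leq C\Vert G(u)\Vert_0$, and consequently $\Vert G(\Psi(x))\Vert_0\leq C\Vert G(u)\Vert_0$. Hence $|\nabla F(x)|\leq C\Vert G(u)\Vert_0$ and $|\cY(u)-F(x)|\leq C\Vert G(u)\Vert_0^2$. We arrive at the \L ojasiewicz--Simon inequality
\begin{equation}\label{eq:Loj}
|\cY(u)-R|^{1-\theta}\leq C\Vert G(u)\Vert_0.
\end{equation}

The given flow has the form $u(t)^{N-2}g_\infty$, with $\int u^N=1$ and $(N-2)\partial_tu=-u^{2-N}G(u)$. Set $\cE=\cY(u)-R$. Then $\partial_t\cE=-\frac2{N-2}\int u^{2-N}G(u)^2$, so $\cE$ is Lipschitz in $t$ and decreases to $0$. As in (P2), Schauder estimates bound $u(t)$ in every $H^j$ for $t\geq1$, so $u(t)\to1$ in $H^k$. If $\cE$ vanishes at some time, the flow is stationary from then on. Otherwise \eqref{eq:Loj} gives, for large $t$ and some $c>0$ depending only on $g_\infty$,
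\begin{equation*}
\partial_t\cE\leq-c\,\cE^{2-2\theta},\qquad\partial_t(\cE^\theta)\leq-c\,\Vert\partial_tu\Vert_0.
\end{equation*}
The first inequality shows that $\cE=O(e^{-ct})$ if $\theta=\frac12$, and $\cE=O(t^{-1/(1-2\theta)})$ if $\theta<\frac12$. The second integrates to $\Vert u-1\Vert_0\leq C\cE^\theta$. We conclude with the interpolation inequality $\Vert u-1\Vert_k^2\leq\Vert u-1\Vert_0\Vert u-1\Vert_{2k}$.
\end{proof}

\end{document}
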